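\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,paralist,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\TT}{TT}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cone}{cone}
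\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Tverberg numbers of matroids]{Tverberg numbers of matroids:\\ A constant-factor gap caused by non-representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a uniform matroid or a partition matroid of rank $d+1$ has $b$ disjoint bases, then under every continuous map to $\R^d$ it has $(1-o(1))b$ disjoint faces whose images meet. This follows from the topological Tverberg theorem and its optimal colored version. We show that for general matroids the statement fails by a constant factor, already for affine maps. The counterexamples are direct sums of matroids of ranks one and three, and they exist because some projective planes have no coordinates. Conversely, we prove the bound $(1-o(1))b$, uniformly in $d$, for all direct sums of $\C$-representable matroids of bounded rank.
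\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $M$ be a matroid of rank $d+1$, identified with its complex of independent sets, and let $b(M)$ be the largest number of pairwise disjoint bases of $M$. Given a map $f\colon M\to\R^d$, a family of $k$ pairwise disjoint faces whose images have a common point is called a \emph{Tverberg $k$-partition}. We write $\TT(M,d)$ for the largest $k$ such that all continuous maps admit one, and $\T(M,d)$ for the same number with respect to maps that are affine on each face. Thus $\TT(M,d)\le \T(M,d)$.

Two families are classical. For uniform matroids, the topological version of Tverberg's theorem \cite{Tve}, due to B\'ar\'any, Shlosman, and Sz\H{u}cs \cite{BSS}, gives $\TT(M,d)\ge p$ for every prime $p\le b(M)$. Partition matroids, with $d+1$ classes of size $b$, are the subject of the colored Tverberg problem of B\'ar\'any and Larman \cite{BL}. Here \v{Z}ivaljevi\'c and Vre\'cica \cite{ZV} proved $\TT(M,d)\ge p$ for primes $p\le(b+1)/2$. Blagojevi\'c, Matschke, and Ziegler \cite{BMZ} removed the factor two: they showed $\TT(M,d)=b$ if $b+1$ is prime. Sober\'on \cite{Sob} recently deduced the same for prime $b$. Sharp statements of this kind can fail for other numbers of parts \cite{Oz,MW,Fri,Sob}. Since primes are dense enough, such failures only affect terms of lower order, and both families satisfy $\TT(M,d)\ge(1-o(1))\,b(M)$, uniformly in $d$.

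B\'ar\'any, Kalai, and Meshulam \cite{BKM} unified the two settings and proved $\TT(M,d)\ge\sqrt{b(M)}/4$ for every matroid of rank $d+1$. They also conjectured that deleted joins of matroids with many disjoint bases are as highly connected as possible. Blagojevi\'c, Haase, and Ziegler \cite{BHZ} disproved this conjecture, but showed that their examples still satisfy the Radon theorem it would have implied. So it remained possible that general matroids are only harder to analyze than the classical ones, and obey the same bound.

\begin{question}\label{q:main}
Does every matroid $M$ of rank $d+1$ satisfy $\TT(M,d)\ge(1-o(1))\,b(M)$, uniformly in $d$? Does this hold at least for $\T(M,d)$?
\end{question}

Our main result answers both parts in the negative.

\begin{theorem}[A constant-factor gap]\label{thm:main}
There is a constant $\eps>0$ with the following property. For every sufficiently large integer $b$ there is a matroid $M$ of some rank $d+1$, with $b(M)=b$ and with all connected components of rank at most three, such that
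\[
\TT(M,d)\le \T(M,d)\le(1-\eps)\,b .
\]
\end{theorem}

To our knowledge this is the first upper bound of the form $cb$ with $c<1$. It does not depend on the arithmetic of the number of parts: the map we construct has no Tverberg $p$-partition for any of the primes $p$ between $(1-\eps)b$ and $b$. The constant $\eps$ is small, and $d$ is much larger than $b$.

The components of rank three arise from a non-Desarguesian projective plane by adding parallel elements. Our second theorem shows that non-representability over $\C$ cannot be avoided in such an example.

\begin{theorem}[The optimal bound for representable components]\label{thm:linear}
For all $s\ge1$ and $\eps>0$ there is a number $b_0$ with the following property. Let $M$ be a matroid of any rank $d+1$ that is representable over $\C$ and whose connected components have rank at most $s$. If $b(M)\ge b_0$, then $\TT(M,d)\ge(1-\eps)\,b(M)$.
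\end{theorem}

The case $s=1$ is the asymptotic form of the optimal colored Tverberg theorem. Matroids of rank at most two are representable over $\C$, and the partition matroid with classes of size $b$ has $\T(M,d)\le b$. Hence the two theorems locate the exact point at which the classical behavior ends.

\begin{corollary}
Let $\tau_s(b)$ be the minimum of $\TT(M,d)$ over all $d\ge 1$ and all matroids of rank $d+1$ with $b$ disjoint bases and with components of rank at most $s$. Then $\tau_s(b)/b\to1$ as $b\to\infty$ if and only if $s\le2$.
\end{corollary}

The proofs rest on the following further results.
\begin{compactitem}
\item For a suitable non-representable matroid of rank $r$, the top $r+1$ homology groups of a quotient of the deleted join vanish. A non-zero class would produce a representation; see Proposition~\ref{prop:vanishing}.
\item A null-homotopy of the test map, which need not be equivariant, can be converted into a map without Tverberg partitions after adding direct summands; see Proposition~\ref{prop:construction}. This takes the place of the Mabillard--Wagner theorem \cite{MW}, which requires codimension three, whereas we work in codimension zero.
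\item Continuous counterexamples can be made affine by adding summands of rank one; see Proposition~\ref{prop:affine}.
\item A representation in characteristic $p$ yields an invariant cycle in the $p$-fold deleted join, and its degree is a coefficient of a product of linear forms; see Proposition~\ref{prop:criterion}.
\end{compactitem}

\section{Preliminaries}

\subsection{Terminology}

We refer to Oxley \cite{Oxl} for matroids. Let $N$ be a matroid of rank $r$ on a set $E$ of $n$ elements. It is \emph{uniformly dense} if $|A|\le\frac nr\rk A$ for all $A\subseteq E$. Equivalently, the vector $\frac rn\one\in\R^E$ is a convex combination of indicator vectors $\one_B$ of bases. We write $tN$ for the matroid obtained by replacing each element with $t$ parallel copies. If $N$ is uniformly dense, then $b(tN)=\lfloor tn/r\rfloor$ by Edmonds' base packing theorem \cite{Edm}. A \emph{weak image} of $N$ is a matroid of rank $r$ on $E$ all of whose bases are bases of $N$. The matroid $U_{1,b}$ consists of $b$ parallel elements.

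The $k$-fold join of a complex $K$ is denoted by $K^{*k}$. The deleted join $K^{*k}_\Delta$ is its subcomplex formed by the $k$-tuples of pairwise disjoint faces. Throughout, $\|\cdot\|$ is the maximum norm and $x^+=\max(x,0)$.

\subsection{Cones and separating maps}

For a complex $K$ on $E$, let $\cone(K)$ be the set of vectors in $\R_{\ge0}^E$ whose support is a face. We identify $K$ with the vectors in $\cone(K)$ of coordinate sum one. A \emph{$k$-configuration} in $K$ is a $k$-tuple of points of $\cone(K)$ with pairwise disjoint supports. A map $F\colon\cone(K)\to\R^m$ is \emph{homogeneous} if it is continuous and $F(\sigma z)=\sigma F(z)$ for $\sigma\ge0$.

\begin{definition}
A homogeneous map $F$ \emph{separates $k$} if $(0,\dots,0)$ is the only $k$-configuration with $F(z_1)=\dots=F(z_k)$.
\end{definition}

Such a map also separates every $k'\ge k$, and its restriction to $K$ has no Tverberg $k$-partition. By compactness and homogeneity there is a number $\eta>0$ such that all $k$-configurations satisfy
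\begin{equation}\label{eq:proper}
\max_{i,j}\|F(z_i)-F(z_j)\|\ \ge\ \eta\,\max_j\|z_j\| .
\end{equation}
In particular, every homogeneous map that is close enough to $F$ on $K$ separates $k$ as well. To prove Theorem~\ref{thm:main} we construct a matroid $M$ and a linear map $\cone(M)\to\R^{\rk M-1}$ that separates some $k\le(1-\eps)b(M)$.

\section{Proof of the main result}

\subsection{The building block}

\begin{definition}
A matroid is \emph{robustly non-representable} if it is uniformly dense and none of its uniformly dense weak images is representable over any field.
\end{definition}

Non-Desarguesian projective planes of order nine exist by \cite{VW}.

\begin{lemma}\label{lem:plane}
A non-Desarguesian projective plane of order nine, viewed as a matroid of rank three, is robustly non-representable.
\end{lemma}

\begin{proof}
The plane has $91$ points and each line has $10$, so it is uniformly dense. A representation of a uniformly dense weak image is a map $v$ from the $91$ points to some $\PP^2(\F)$. It sends collinear points to collinear points, and each line of $\PP^2(\F)$ has at most $60$ preimages.

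Suppose that $v(a)=v(a')=P$ with $a\ne a'$. The $81$ points off the line $aa'$ form a $9\times9$ grid, with the lines through $a$ as rows and the lines through $a'$ as columns. Let $\alpha$ of these points map to $P$. Each row and each column maps into a line through $P$. For a line $\lambda$ through $P$, let $m_\lambda$ grid points map to $\lambda\setminus\{P\}$, and let these occupy $\rho_\lambda$ rows and $\gamma_\lambda$ columns. Then $m_\lambda\le\rho_\lambda\gamma_\lambda$, and both $\sum\rho_\lambda$ and $\sum\gamma_\lambda$ are at most $9$. With $m=\max m_\lambda$ we get
\[
81-\alpha=\sum m_\lambda\le\sqrt m\,\sum\sqrt{\rho_\lambda\gamma_\lambda}\le9\sqrt m .
\]
So some line has at least $\alpha+(81-\alpha)^2/81\ge\frac34\cdot81>60$ preimages, a contradiction.

Thus $v$ is injective. Therefore the preimage of a line contains, with any two of its points, the line joining them. It is not the whole plane, so it contains no three non-collinear points. Hence $v$ embeds the plane in $\PP^2(\F)$, and Desargues' theorem holds in it, a contradiction.
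\end{proof}

For the rest of this section, $N$ is any robustly non-representable matroid, of rank $r\ge3$ on a set $E$ of $n$ elements, and $\B$ is its set of bases. Parallel elements remain parallel in a loopless weak image, so $(r+1)N$ is robustly non-representable too. After this replacement we may assume that $n>r+1$ and that $E$ is partitioned into $r+1$ sets $E_0,\dots,E_r$ of equal size.

\subsection{A vanishing theorem}

Let $X_{h,t}\subseteq N^{*h}$ be the complex of all tuples $(I_1,\dots,I_h)$ of independent sets such that each element lies in at most $t$ of them. It is the image of $(tN)^{*h}_\Delta$ under the identification of parallel copies. Its dimension is at most $hr-1$.

\begin{proposition}[Vanishing of the top homology]\label{prop:vanishing}
There are constants $\eps_0>0$ and $h_0$, depending only on $N$, with the following property. If $h\ge h_0$ and $hr\le tn\le(1+\eps_0)hr$, then $\widetilde H_i(X_{h,t};\F)=0$ for every field $\F$ and all $i\ge(h-1)r-1$.
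\end{proposition}

We translate this into algebra. Let $V=\F^E$, and let $C_i\subseteq\bigwedge^iV$ be spanned by the independent sets of size $i$. The \emph{bracket} $[f_1,\dots,f_i]$ is the functional on $C_i$ that gives the coefficient of $f_1\wedge\dots\wedge f_i$. It is alternating, and it is zero for dependent tuples. Let $S=\F[x_e:e\in E]$. Let $D$ be the cochain complex with $D^c=C_{r-c}\otimes S$ for $0\le c\le r$, and with differential given by
\begin{equation}\label{eq:diff}
[I](\partial\omega)=\sum_{e\in E}x_e\,[I,e](\omega).
\end{equation}
Give both $e\in V$ and $x_e$ the multidegree $\one_{\{e\}}$. Let $D^{\otimes h}$ be the tensor power over $S$, and let $H^c(h,u)$ be the part of $H^c(D^{\otimes h})$ that has degree $u$ in the variables $x_e$. The part of $D^{\otimes h}$ of multidegree $t\one$ has one basis element for each face of $X_{h,t}$, where the monomial records the unused copies of each element. Up to signs it is the augmented chain complex of $X_{h,t}$. Therefore
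\begin{equation}\label{eq:translate}
\widetilde H_{hr-c-1}(X_{h,t};\F)\ \text{ is the part of multidegree $t\one$ of }\ H^c(h,u),\qquad u=tn-hr+c .
\end{equation}

The projection $D\to D^0=C_r\otimes S$ is a chain map. So a functional on $C_r^{\otimes g}$, applied to any $g$ of the tensor factors, induces a map $H^c(h,u)\to H^c(h-g,u)$. We use two kinds of functionals. Fix an order on each basis. A \emph{word} is a functional $[B_1]\otimes\dots\otimes[B_g]$ with \emph{letters} $B_j\in\B$. An \emph{$s$-minor} with \emph{column set} $J=\{e_1,\dots,e_s\}$ is a functional
\[
\pm\sum_{\pi\in\mathfrak S_s}\sgn(\pi)\,[I_1,e_{\pi(1)}]\otimes\dots\otimes[I_s,e_{\pi(s)}],
\]
where the $I_i$ are arbitrary $(r-1)$-tuples. For example, $[B]^{\otimes r}$ is an $r$-minor: take $J=B$, and let $I_i$ be $B$ without its $i$-th element.

The first lemma is an explicit vanishing theorem in the spirit of partial ampleness \cite{Som}. It is essential that the number of factors it needs is linear in $u$.

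\begin{lemma}\label{lem:minors}
Let $0\le c<s\le r+1$ and $0\le u<j$. A tensor product of $j$ many $s$-minors with a common column set induces the zero map $H^c(h,u)\to H^c(h-sj,u)$.
\end{lemma}

\begin{proof}
On $\PP=\operatorname{Proj}S=\PP^{n-1}$ consider the complex $\mathcal D$ with terms $\mathcal D^i=C_{r-i}\otimes\OO(i)$, and put $m=u-c$. The terms of $\mathcal D^{\otimes h}(m)$ are sums of line bundles of degree at least $-r>-n$, which have no higher cohomology. Hence $H^c(h,u)$ is the hypercohomology $\mathbb H^c(\mathcal D^{\otimes h}(m))$.

Let $\mathcal K$ be the complex $V\otimes\OO\to\OO(1)$, $e\mapsto x_e$, in degrees $0$ and $1$. It is quasi-isomorphic to its kernel, a vector bundle $\mathcal R$. By \eqref{eq:diff}, each $(r-1)$-tuple $I$ defines a chain map $\mathcal D\to\mathcal K$, which is $\omega\mapsto\sum_e[I,e](\omega)\,e$ in degree $0$ and $[I]$ in degree $1$. Thus an $s$-minor with column set $J$ factors as
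\[
\mathcal D^{\otimes s}\longrightarrow\mathcal K^{\otimes s}\longrightarrow V^{\otimes s}\otimes\OO\xrightarrow{\ \det_J\ }\OO ,
\]
where $\det_J$ is the determinant of the coordinates in $J$.

Let $\mathfrak a=(x_e:e\notin J)$, and let $\mathcal I$ be its ideal sheaf. At a point $x$ of the linear space $\PP^{s-1}$ defined by $\mathfrak a$, all vectors $v$ in the fiber of $\mathcal R$ satisfy the non-trivial relation $\sum_{e\in J}x_ev_e=0$. So $\det_J$ maps $\mathcal R^{\otimes s}$ into $\mathcal I$, and $\det_J^{\otimes j}$ maps $\mathcal R^{\otimes sj}$ into $\mathcal I^j$. The inclusion $\mathcal R^{\otimes sj}\to\mathcal K^{\otimes sj}$ is a quasi-isomorphism of bounded complexes of vector bundles. It follows that the map in the lemma factors through
\[
\mathbb H^c\big(\mathcal I^j\otimes\mathcal D^{\otimes(h-sj)}(m)\big).
\]
This group is built from subquotients of sums of the groups $H^{q}(\mathcal I^j(u-q))$ with $0\le q\le c$. The ring $S/\mathfrak a^j$ is free over $\F[x_e:e\in J]$, so it is Cohen--Macaulay of dimension $s<n$. Hence $\mathfrak a^j$ has depth $s+1$. This gives $H^q(\mathcal I^j(u-q))=0$ for $1\le q<s$, and $H^0(\mathcal I^j(u))=(\mathfrak a^j)_u$, which is zero because $u<j$.
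\end{proof}

\begin{lemma}\label{lem:detect}
Let $\kappa=r|\B|$, $0\le c\le r$, and $u\ge0$.
\begin{compactenum}[\normalfont(i)]
\item If $h-g\ge c\kappa(u+1)$, then a class in $H^c(h,u)$ is zero as soon as it is killed by all words applied to the first $g$ factors.
\item If $c<r$ and $h\ge(c+1)\kappa(u+1)$, then $H^c(h,u)=0$.
\end{compactenum}
\end{lemma}

\begin{proof}
We use induction on $c$. Let $h'\ge h-g$. The kernel of the projection $D\otimes D^{\otimes h'}\to C_r\otimes D^{\otimes h'}$ has a filtration whose quotients are the complexes $C_{r-i}\otimes D^{\otimes h'}$, shifted by $i\ge1$. By (ii) for smaller $c$, the groups $H^{c-i}(h',u)$ vanish. So $H^c(h'+1,u)\to C_r\otimes H^c(h',u)$ is injective. Iterating proves (i).

For (ii) take $g=\kappa(u+1)$. A word of length $g$ contains some letter $B$ at least $r(u+1)$ times. So it has $u+1$ copies of the $r$-minor $[B]^{\otimes r}$ as a tensor factor. By Lemma~\ref{lem:minors} it kills $H^c(h,u)$, and (i) applies.
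\end{proof}

Non-representability enters in the next lemma, which is a multilinear version of a standard computation in the bracket ring \cite{Whi}. Call a set $\B'\subseteq\B$ \emph{balanced} if $\frac rn\one$ lies in the convex hull of $\{\one_B:B\in\B'\}$.

\begin{lemma}\label{lem:word}
For every balanced set $\B'$ there is a word with letters in $\B'$ that is an integer linear combination of functionals of the following form: an $(r+1)$-minor in some $r+1$ positions, tensored with a word in the other positions.
\end{lemma}

\begin{proof}
We work over $\Z$. Fix $B=(e_1,\dots,e_r)\in\B'$. Let $\Gamma_g$ be the group of functionals on $C_r^{\otimes g}$ modulo those of the stated form. Let $\Gamma$ be the direct limit of the $\Gamma_g$ under the maps that append $[B]$. So $\Gamma$ is generated by infinite words in which almost all letters are $B$. Let $\omega\in\Gamma$ be the class of the constant word.

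Write $B_{if}$ for the tuple $B$ with $e_i$ replaced by $f$, so that $[B_{ie_l}]=\delta_{il}[B]$. For $f\notin B$ consider the $(r+1)$-minor with columns $e_1,\dots,e_r,f$ and with rows $e\mapsto[B_{ie}]$, for $1\le i\le r$, and $e\mapsto[I,e]$. It yields the following relation, valid in any $r+1$ positions:
\begin{equation}\label{eq:cramer}
[B]^{\otimes r}\otimes[I,f]\ \equiv\ \sum_{i=1}^r[B]^{\otimes(i-1)}\otimes[B_{if}]\otimes[B]^{\otimes(r-i)}\otimes[I,e_i].
\end{equation}
If $I$ is $B$ without $e_l$, this says that the bracket $[B_{lf}]$ may trade places with any letter $B$. Hence ``replace one letter $B$ by $B_{lf}$'' is a well-defined operator $\xi_{lf}$ on $\Gamma$, independent of the position chosen. These operators commute. So $\Gamma$ is a module over the polynomial ring $R=\Z[\xi_{lf}:1\le l\le r,\ f\notin B]$. Put $\xi_{le_i}=\delta_{li}$, so that $\xi$ is an $r\times n$ matrix over $R$.

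Now \eqref{eq:cramer} says that, in any position, $[I,f]$ equals $\sum_i\xi_{if}[I,e_i]$. Apply this to each entry of a bracket in turn. We find that replacing a letter $B$ by $[f_1,\dots,f_r]$ is multiplication by the minor of $\xi$ on the columns $f_1,\dots,f_r$. In particular, the ideal $\mathfrak b\subseteq R$ generated by the minors of dependent $r$-sets annihilates $\omega$.

Let $\pi\in R$ be the product of the minors of all members of $\B'$. Suppose that a prime ideal $\mathfrak p$ contains $\mathfrak b$ but not $\pi$. Over the fraction field of $R/\mathfrak p$, the matrix $\xi$ then represents a weak image of $N$ in which all members of $\B'$ are bases. This weak image is uniformly dense, contrary to our assumption on $N$. Hence $\pi^m\in\mathfrak b$ for some $m$. But $\pi^m\omega$ is the class of a word with letters in $\B'$. It vanishes in $\Gamma$, and therefore in some $\Gamma_g$.
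\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vanishing}]
We use \eqref{eq:translate} for $0\le c\le r$, where $0\le u\le\eps_0hr+r$. The ratio $(u+1)/h$ is as small as we wish if $\eps_0$ is small and $h_0$ is large. So Lemma~\ref{lem:detect}(ii) settles the cases $c<r$.

Let $c=r$, and take a class in $H^r(h,u)$ of multidegree $t\one$. By Lemma~\ref{lem:detect}(i) it suffices to show that it is killed by every word $[B_1]\otimes\dots\otimes[B_g]$ of length $g=h-r\kappa(u+1)$. For reasons of multidegree we may assume that $\sum_j\one_{B_j}\le t\one$.

Fix one word as in Lemma~\ref{lem:word} for each balanced set, let $w$ be the largest of their lengths, and let $\gamma=\binom n{r+1}$. Let $\B'$ be the set of letters that occur at least $w\gamma(u+1)$ times among $B_1,\dots,B_g$. The number $g'$ of positions carrying these letters satisfies
\[
g'\ge h-(r\kappa+w\gamma|\B|)(u+1).
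\]
The average $y$ of the vectors $\one_{B_j}$ over these positions has coordinate sum $r$, and
\[
y\le\frac t{g'}\,\one\le(1+\eps_0)\,\frac h{g'}\cdot\frac rn\,\one .
\]
So $y$ is arbitrarily close to $\frac rn\one$ if $\eps_0$ is small and $h_0$ is large. There are finitely many unbalanced sets, and their convex hulls have positive distance from $\frac rn\one$. Hence $\B'$ is balanced.

After permuting its factors, our word therefore contains $\gamma(u+1)$ disjoint copies of the word fixed for $\B'$. Expand each copy by Lemma~\ref{lem:word}. Every resulting term has $\gamma(u+1)$ many $(r+1)$-minors as tensor factors, and $u+1$ of them have the same column set. By Lemma~\ref{lem:minors} every term kills the class. None of the constants depends on $\F$.
\end{proof}

\subsection{Perturbing the test map}

\begin{definition}
Let $G$ be a matroid of rank $r$ on $E(G)$. A homogeneous map $\varphi\colon\cone(G)\to\R^r$ is \emph{$h$-inessential} if it separates $h$ and there are continuous, compactly supported maps
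\[
\psi_1,\dots,\psi_h\colon(\R^{E(G)})^h\longrightarrow\R^r
\]
with the following property. For every $h$-configuration $\mathbf z=(z_1,\dots,z_h)$, including the zero configuration, the $h$ points $\varphi(z_i)+\psi_i(\mathbf z)$ are not all equal.
\end{definition}

We may assume that $\eps_0<1/r$ and $h_0\ge2$ in Proposition~\ref{prop:vanishing}.

\begin{lemma}\label{lem:inessential}
If $h\ge h_0$ and $hr\le tn\le(1+\eps_0)hr$, then $G=tN$ has an $h$-inessential map.
\end{lemma}

\begin{proof}
For $z\in\cone(N)$ let $\bar z\in\R^{r+1}$ list the sums of the coordinates of $z$ over $E_0,\dots,E_r$. Let $\varphi_N(z)$ be the class of $\bar z$ in $\R^{r+1}/\R\one\cong\R^r$. An independent set misses some $E_i$, so the smallest entry of $\bar z$ is zero. Thus $\varphi_N(z)$ determines $\bar z$.

Let $(z_1,\dots,z_h)$ be a non-zero point of $\cone(X_{h,t})\subseteq\cone(N)^h$. If all $\bar z_j$ were equal, then all $h$ supports would meet the same set $E_i$. This is impossible, as $t|E_i|=tn/(r+1)<h$. So $(\varphi_N,\dots,\varphi_N)$ defines a map from $X_{h,t}$ to the complement of the diagonal in $(\R^r)^h$. This complement is homotopy equivalent to $S^{m}$, where $m=(h-1)r-1\ge2$.

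By Proposition~\ref{prop:vanishing} and the universal coefficient theorem, $H^i(X_{h,t};A)=0$ for all $i\ge m$ and all finitely generated abelian groups $A$. By obstruction theory, our map is null-homotopic. So $(\varphi_N,\dots,\varphi_N)$ can be changed on the part of $\cone(X_{h,t})$ with coordinate sum less than one so that it avoids the diagonal everywhere.

Adding up the coordinates of parallel copies maps $\cone(G)$ to $\cone(N)$, and it maps $h$-configurations to $\cone(X_{h,t})$. It preserves coordinate sums. Let $\varphi$ be the pullback of $\varphi_N$, and let $(\psi_1,\dots,\psi_h)$ be the pullback of the change. The latter is compactly supported on the closed set of $h$-configurations. Extend it by Tietze's theorem and a cutoff function.
\end{proof}

\subsection{From an inessential map to a counterexample}

The perturbation $\psi_i$ depends on the index $i$ and on all points of a configuration, whereas a map on a matroid sees only one point at a time. We use summands of rank one to overcome both difficulties. Two of them attach labels to the points. The others force the common image of a configuration to encode most of its points. The device of equalizing a function at the price of one dimension is taken from the constraint method \cite{BFZ}.

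\begin{proposition}[Saving one dimension]\label{prop:construction}
Let $G$ be a matroid of rank $r$ with an $h$-inessential map $\varphi$. Let $k\le b\le2k-2$ and $h\le k-3(b-k+1)$. Then there are a direct sum $M$ of copies of $G$ and of $U_{1,b}$, and a homogeneous map $F\colon\cone(M)\to\R^{\rk M-1}$ that separates $k$.
\end{proposition}

\begin{proof}
\emph{Constants.} Choose $C$ with $\sum_i\|\psi_i\|\le C$. By \eqref{eq:proper} there is a number $R\ge1$ with the following property: if the $\varphi$-values of a $k$-configuration in $G$ are within $C$ of a common point, then all its members have norm at most $R$. By compactness there is a number $0<\delta<1/4$ such that
\begin{equation}\label{eq:robust}
\text{the points }\ \varphi(z_i)+\psi_i(\hat z_1,\dots,\hat z_h),\quad 1\le i\le h,\ \text{ are not all equal}
\end{equation}
whenever $(z_1,\dots,z_h)$ is an $h$-configuration in $G$ with $\|z_i\|\le R$, and $\hat z_i\in\R^{E(G)}$ are vectors with $\|\hat z_i-z_i\|\le2\delta$.

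\smallskip
\emph{The matroid.} Call the $2b$ elements of $U_{1,b}\oplus U_{1,b}$ \emph{labels}, and let $\mathcal A$ be the set of $h$-tuples of distinct labels. Put
\[
M_1=U_{1,b}\oplus U_{1,b}\oplus\bigoplus_{\alpha\in\mathcal A}G .
\]
We write a vector on the ground set of $M_1$ as $z=(a,(z^\alpha)_{\alpha\in\mathcal A})$, where $a$ is indexed by the labels, and we put $\sigma(z)=\sum_ea_e$. Let $Y$ be the set of $k$-configurations in $M_1$ all of whose members satisfy $\sigma(z)=1$ and $\|z\|\le R$. It is compact and non-empty. Choose a finite set $\mathcal P\subseteq Y$ such that each $(z_1,\dots,z_k)\in Y$ has some $P=(P_1,\dots,P_k)\in\mathcal P$ with $\|z_j-P_j\|\le\delta$ for all $j$. Put
\[
M=M_1\oplus\bigoplus_{P\in\mathcal P}U_{1,b},\qquad\text{so that}\quad\rk M=2+r|\mathcal A|+|\mathcal P| .
\]
In the summand indexed by $P$, call $k-1$ elements positive and the other $m=b-k+1$ elements negative. Note that $1\le m\le k-1$. Let $\lambda_P$ be the sum of the coordinates of the positive elements minus the sum of those of the negative elements. At most one of these coordinates is non-zero at any point of $\cone(M)$.

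\smallskip
\emph{Estimates.} For $P\in\mathcal P$ define
\[
g_P(z)=\min\big(1,\ \min_j\|z-P_j\|\big).
\]
For a label $e$, let $P(e)$ be the unique member of $P$ with positive $e$-coordinate, or $0$ if there is none. For $c\in\R^{\mathcal P}$, let $\nu_c$ be the probability measure on $\mathcal P$ with $\nu_c(P)$ proportional to $(\delta+\min_{P'}c_{P'}-c_P)^+$.

The \emph{trimmed mean} of a real random variable with quantile function $q$ is $3\int_{1/3}^{2/3}q(\theta)\,d\theta$. If the variable lies in an interval with probability at least $2/3$, then so does its trimmed mean. Let $\hat z_e(c)$ be the coordinatewise trimmed mean of the vector $P(e)$, where $P$ has distribution $\nu_c$. It depends continuously on $c$.

\smallskip
\emph{The map.} The map $F$ has one real component $F_0$, a real component $F_P$ for each $P\in\mathcal P$, and a component $F_\alpha\in\R^r$ for each $\alpha=(e_1,\dots,e_h)\in\mathcal A$. So its target has dimension $\rk M-1$. Consider a point of $\cone(M)$, and let $z$ be its part in $M_1$. If $\sigma(z)=1$, define
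\begin{align*}
F_0&=1,\qquad\qquad F_P=\lambda_P+g_P(z),\\
F_\alpha&=\varphi(z^\alpha)+\sum_{i=1}^h\min(1,2a_{e_i})\,\psi_i\big(\hat z^{\,\alpha}_{e_1}(c),\dots,\hat z^{\,\alpha}_{e_h}(c)\big),\qquad\text{where }c=(F_P)_{P\in\mathcal P}.
\end{align*}
Extend this homogeneously to $\sigma(z)>0$. For $\sigma(z)=0$ put $F_0=0$, $F_P=\lambda_P$, and $F_\alpha=\varphi(z^\alpha)$. The additional terms in $F_P$ and $F_\alpha$ are bounded by a constant times $\sigma(z)$, so $F$ is continuous.

\smallskip
\emph{Verification.} Suppose that $F$ is constant on a $k$-configuration in $M$, and let $z_1,\dots,z_k$ be the parts in $M_1$ of its members. The values $\sigma(z_j)$ agree. If they are zero, then all $z_j^\alpha$ vanish, because $\varphi$ separates $k$. Moreover each $\lambda_P$ is constant on the configuration. Its value is zero, since there are fewer than $k$ elements of either sign. So we have the zero configuration.

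Otherwise rescale so that $\sigma(z_j)=1$. By the choice of $R$ we have $(z_1,\dots,z_k)\in Y$. For each $j$ choose a label $e(j)$ at which $z_j$ has coordinate at least $1/2$. These labels are distinct. The vector $c$ is the same for all $k$ points. Counting positive and negative elements gives, for every $P\in\mathcal P$,
\begin{equation}\label{eq:count}
\#\{j:g_P(z_j)<c_P\}\le k-1\qquad\text{and}\qquad\#\{j:g_P(z_j)>c_P\}\le m .
\end{equation}
Some $P$ satisfies $g_P(z_j)\le\delta$ for all $j$, and then $c_P\le\delta$ by the first inequality. So every $P$ in the support of $\nu_c$ has $c_P<2\delta$. By the second inequality, all but at most $m$ of the points $z_j$ are within $2\delta$ of a member of such a $P$. Since $2\delta<1/2$, this member has positive $e(j)$-coordinate, so it is $P(e(j))$.

It follows that the probabilities $\nu_c\{P:\|P(e(j))-z_j\|>2\delta\}$, for $1\le j\le k$, have sum at most $m$. At most $3m$ of them exceed $1/3$. As $k-3m\ge h$, there are distinct indices $j_1,\dots,j_h$ with
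\[
\|\hat z_{e(j_i)}(c)-z_{j_i}\|\le2\delta\qquad(1\le i\le h).
\]
Take $\alpha=(e(j_1),\dots,e(j_h))$. Supports are disjoint, so for the point with index $j_i$ the sum in $F_\alpha$ reduces to its $i$-th term, with coefficient one. Thus the $h$ points
\[
\varphi(z_{j_i}^\alpha)+\psi_i\big(\hat z^{\,\alpha}_{e(j_1)}(c),\dots,\hat z^{\,\alpha}_{e(j_h)}(c)\big)
\]
are all equal. This contradicts \eqref{eq:robust}.
\end{proof}

\subsection{Making the map affine}

\begin{proposition}[Linearization]\label{prop:affine}
Let $M$ be a matroid, let $F\colon\cone(M)\to\R^m$ separate $k$, and let $2\le b\le2k-6$. Then for some $Q\ge 0$ the matroid $M'=M\oplus U_{1,b}^{\oplus Q}$ has a linear map $\cone(M')\to\R^{m+Q}$ that separates $k$.
\end{proposition}

\begin{proof}
Let $E'$ be the ground set of $M$. A \emph{program} is a sequence of functions $g_1,\dots,g_Q$ on $\R^{E'}_{\ge0}$ with two properties:
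\begin{compactenum}[(a)]
\item each $g_q$ is a linear combination of the coordinates and of $g_1^+,\dots,g_{q-1}^+$;
\item for each $q$ there are $e,f\in E'$ such that $g_q(z)=0$ whenever $z_e=z_f=0$.
\end{compactenum}
Let $\mathcal L$ be the set of all linear combinations of the coordinates and the positive parts of the members of some program. Programs can be concatenated, so $\mathcal L$ is a vector space of homogeneous functions.

We claim that $\mathcal L$ is dense in the continuous functions on the standard simplex in $\R^{E'}$. Let $\mathcal L_e$ consist of the members of $\mathcal L$ that vanish where $z_e=0$. This space is closed under taking positive parts, hence under maxima and minima. It contains the functions
\[
\min(Cz_e,z_f)=Cz_e-(Cz_e-z_f)^+\qquad(C>0,\ f\in E').
\]
At any two given points with $z_e>0$, these agree with the coordinates once $C$ is large. So $\mathcal L_e$ interpolates, at any two points of the simplex, every function that vanishes where $z_e=0$. By the lattice version of the Stone--Weierstrass theorem, it approximates every such continuous function uniformly. Writing $g=\sum_ez_eg$ proves the claim.

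By Tietze's theorem and \eqref{eq:proper} we may now assume that all components of $F$ lie in $\mathcal L$ and use one program $g_1,\dots,g_Q$. Split the $q$-th new summand $U_{1,b}$ into two sides with at most $k-3$ elements each. Let $\mu_q$ and $\mu_q'$ be the coordinate sums over the two sides. Let $\widetilde F$ and $\widetilde g_q$ be the linear maps obtained from the expressions for $F$ and $g_q$ by substituting $\mu_1,\dots,\mu_Q$ for $g_1^+,\dots,g_Q^+$. Our linear map has the components $\widetilde F$ and $\widetilde g_q-\mu_q+\mu_q'$ for $1\le q\le Q$.

Suppose that it is constant on a $k$-configuration, and let $z_1,\dots,z_k$ be the parts in $M$ of its members. We show by induction on $q$ that $\mu_q=g_q^+$ and $\mu_q'=(-g_q)^+$ at each of the $k$ points. By induction $\widetilde g_q=g_q$ at these points, and by (b) this value is zero at $k-2$ or more of them. If the common value of $\widetilde g_q-\mu_q+\mu_q'$ were non-zero, then $k-2$ points would use distinct elements of the same side. So the common value is zero. Since $\mu_q\mu_q'=0$, the assertion follows.

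Hence $F(z_1)=\dots=F(z_k)$. So all $z_j$ vanish, and with them all $\mu_q$ and $\mu_q'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:plane} it suffices to prove the following more general statement.

\begin{theorem}\label{thm:general}
For every robustly non-representable matroid $N$ there is a constant $\eps>0$ with the following property. For all sufficiently large $b$ there is a direct sum $M$ of copies of $U_{1,b}$ and of a matroid $tN$ such that $b(M)=b$ and $\T(M,\rk M-1)\le(1-\eps)b$.
\end{theorem}

\begin{proof}
Put
\[
t=\Big\lceil\frac{br}n\Big\rceil,\qquad h=\Big\lceil\frac{tn}{(1+\eps_0)r}\Big\rceil,\qquad k=\Big\lceil\frac{3b+h+3}4\Big\rceil .
\]
Then $b(tN)\ge b$ and $h\le k-3(b-k+1)$. As $b\to\infty$, the ratio $k/b$ tends to
\[
\frac34+\frac1{4(1+\eps_0)},
\]
which lies strictly between $3/4$ and $1$. So there is a constant $\eps>0$ such that $k\le(1-\eps)b$ and $b\le2k-6$ for large $b$. For large $b$ we also have $h\ge h_0$ and $hr\le tn\le(1+\eps_0)hr$.

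By Lemma~\ref{lem:inessential}, the matroid $G=tN$ has an $h$-inessential map. Propositions~\ref{prop:construction} and~\ref{prop:affine} give a direct sum $M$ of copies of $G$ and $U_{1,b}$, together with a linear map $\cone(M)\to\R^{\rk M-1}$ that separates $k$. Its restriction to $M$ is affine and has no Tverberg $k$-partition. Finally $b(M)=b$, because a summand $U_{1,b}$ occurs.
\end{proof}

\section{Further results}

In this section we prove Theorem~\ref{thm:linear}. In a polynomial ring of characteristic $p$ we write $\mm^{[p]}$ for the ideal generated by the $p$-th powers of the variables. With $r$ variables, the quotient by $\mm^{[p]}$ has a one-dimensional socle, spanned by $(x_1\cdots x_r)^{p-1}$.

\subsection{A determinantal criterion}

For partition matroids, the next proposition reduces to the degree proof of the optimal colored Tverberg theorem \cite{BMZ,VZ}. The cycle in its proof is built from Sarkaria's tensors \cite{Sar}. The algebraic condition is the one that Alon, Linial, and Meshulam \cite{ALM} use for additive bases.

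\begin{proposition}[Tverberg partitions from linear forms]\label{prop:criterion}
Let $M$ be a matroid of rank $r=d+1$, and let $\F$ be a field of odd characteristic $p$. Let $A$ be a set of $(p-1)r$ elements of $M$, and let $v_e\in\F[x_1,\dots,x_r]$, for $e\in A$, be linear forms. Assume that every subset of $A$ with linearly independent forms is independent in $M$, and that $\prod_{e\in A}v_e\notin\mm^{[p]}$. Then $\TT(M,d)\ge p-1$.
\end{proposition}

\begin{proof}
Let $n=|A|$ and $[p]=\{1,\dots,p\}$. Split $A$ into sets $A_1,\dots,A_r$ of size $p-1$, and order it accordingly. The facets $\sigma_c$ of the join $Y=[p]^{*A}$ correspond to the colorings $c\colon A\to[p]$. We orient them by the order on $A$. The group $\Z/p$ acts freely on $Y$ by shifting the colors. Let $w_1,\dots,w_p$ be the images of the unit vectors in $\F^p/\F\one$, and put
\[
\zeta=\sum_c\det\big(v_e\otimes w_{c(e)}\big)_{e\in A}\ \sigma_c\ \in\ C_{n-1}(Y;\F).
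\]
This is a cycle, since $\sum_jw_j=0$. It is invariant, since the shift has determinant one on $\F^p/\F\one$. If the coefficient of $\sigma_c$ is non-zero, then the forms of each color are linearly independent. So $\zeta$ lies in the subcomplex $Z=Y\cap M^{*p}_\Delta$.

Let $S^{n-1}$ be the unit sphere in $(\R^r)^p/\text{diagonal}$. Any two equivariant maps $Z\to S^{n-1}$ are equivariantly homotopic on the $(n-2)$-skeleton. Their difference cochain is invariant, so its value on $\zeta$ is a sum over free orbits and vanishes in $\F$. Hence all equivariant maps send $\zeta$ to the same class in $H_{n-1}(S^{n-1};\F)=\F$.

We compute this class using the join of the $r$ simplicial maps $[p]^{*A_i}\to\partial\Delta_{p-1}$ that record the color. Its target is equivariantly homeomorphic to $S^{n-1}$. Consider the facet of the target that uses the colors $1,\dots,p-1$ in every factor. Its preimages are the facets $\sigma_c$ for which $c$ maps each $A_i$ bijectively onto $[p-1]$. Let $e(i,j)$ be the element of $A_i$ of color $j$. Sorting the columns of the determinant by color within each $A_i$ absorbs the orientation sign. So the class is, up to sign,
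\begin{equation}\label{eq:degree}
\sum_c\ \prod_{j=1}^{p-1}\det\big(v_{e(1,j)},\dots,v_{e(r,j)}\big),
\end{equation}
where the sum runs over these colorings.

For linear forms $u_1,\dots,u_r$ we have Glynn's identity \cite{Gly}
\[
(u_1\cdots u_r)^{p-1}\equiv\det(u_1,\dots,u_r)^{p-1}\,(x_1\cdots x_r)^{p-1}\pmod{\mm^{[p]}} .
\]
Indeed, $\mathrm{GL}_r$ acts on the socle by a character, and this character is $\det^{p-1}$ on diagonal matrices. Put $u_i=\sum_{e\in A_i}\tau_ev_e$ with indeterminates $\tau_e$, and compare the coefficients of $\prod_e\tau_e$. This shows that \eqref{eq:degree} is $((p-1)!)^r$ times the coefficient of $(x_1\cdots x_r)^{p-1}$ in $\prod_ev_e$. So it is non-zero, and every equivariant map $Z\to S^{n-1}$ is surjective.

Now let $f\colon M\to\R^d$ be continuous, and extend $z\mapsto(1,f(z))$ to a homogeneous map $F\colon\cone(M)\to\R^r$. The map $(z_1,\dots,z_p)\mapsto(F(z_1),\dots,F(z_p))$ from $Z$ to $(\R^r)^p/\text{diagonal}$ is equivariant. So it either has a zero or meets every ray from the origin. In both cases some point of $Z$ satisfies
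\[
F(z_1)=\dots=F(z_{p-1})=F(z_p)+(\tau,0,\dots,0)
\]
with $\tau\ge0$. The first coordinates show that $z_1,\dots,z_{p-1}$ are non-zero. Their supports form a Tverberg $(p-1)$-partition of $f$.
\end{proof}

\subsection{Products of linear forms in large characteristic}

We use two known theorems. In both, $\gamma>0$ is rational and $\mathcal J(f^\gamma)$ is the multiplier ideal.
\begin{compactenum}[(A)]
\item (Musta\c{t}\u{a}, Teitler \cite[Thm.\,1.4]{Tei}.) Let $f$ be a product of non-zero linear forms in characteristic zero. Suppose that every non-zero space $U$ of linear forms contains fewer than $(\dim U)/\gamma$ of the factors, counted with multiplicity. Then $\mathcal J(f^\gamma)$ is trivial.
\item (Hara and Yoshida \cite[Thm.\,6.8]{HY}; see also \cite[Sec.\,3 and Prop.\,1.9]{MTW}.) Let $R$ be a finitely generated $\Z$-algebra that is a domain of characteristic zero. Let $f\in R[x_1,\dots,x_s]$ be non-zero with $f(0)=0$, and let $\mathcal J(f^\gamma)$ be trivial over the fraction field of $R$. Then at every closed point of some non-empty open subset of $\Spec R$, the reduction of $f$ has $F$-pure threshold greater than $\gamma$ at the origin. In particular it satisfies $f^{\lfloor\gamma p\rfloor}\notin\mm^{[p]}$, where $p$ is the residue characteristic.
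\end{compactenum}

\begin{lemma}\label{lem:uniform}
Given $s$, $n$, and $\gamma$, the following holds for all sufficiently large primes $p$. Let $\ell_1,\dots,\ell_n$ be non-zero linear forms in $s$ variables over a field of characteristic $p$. If every non-zero subspace $U$ contains fewer than $(\dim U)/\gamma$ of them, then $(\ell_1\cdots\ell_n)^{\lfloor\gamma p\rfloor}\notin\mm^{[p]}$.
\end{lemma}

\begin{proof}
The hypothesis consists of lower bounds on ranks, so it defines an open subscheme $\Omega$ of the affine space of coefficients over $\Z$. Consider an integral closed subscheme of $\Omega$. Either it lies over a single prime, or by (A) and (B) the conclusion holds at all closed points of a non-empty open subset of it. By Noetherian induction, the conclusion holds at all closed points of $\Omega$, apart from finitely many characteristics. For fixed $p$ the conclusion fails on a closed subset of $\Omega\otimes\F_p$. If this subset has no closed point, then it is empty.
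\end{proof}

The next lemma is a special case of the theory of power ideals \cite{AP}. We include a proof, since we need it in positive characteristic.

\begin{lemma}\label{lem:span}
Let $A$ be a finite family of vectors in a space $U$ such that at least $m$ members lie outside each hyperplane of $U$. Then the products of $m$ distinct members of $A$ span $\Sym^mU$.
\end{lemma}

\begin{proof}
We use induction on $m+\dim U$, the cases $m=0$ and $U=0$ being trivial. Pick a non-zero member $\ell$. The other members satisfy the hypothesis for $m-1$, so the span contains $\ell\cdot\Sym^{m-1}U$. Their images in $U/\langle\ell\rangle$ satisfy the hypothesis for $m$, so the span maps onto $\Sym^m(U/\langle\ell\rangle)$.
\end{proof}

\begin{proposition}\label{prop:product}
Given $s\ge1$ and $\theta>0$, the following holds for all sufficiently large primes $p$. Consider a family of linear forms in $s$ variables over $\overline{\F}_p$ that is a disjoint union of at least $(1+\theta)p$ bases. Then some $(p-1)s$ of its members have a product outside $\mm^{[p]}$.
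\end{proposition}

\begin{proof}
Fix a small number $\delta>0$ and a rational number $0<\gamma<\delta^{s+1}/s^2$. Take $p$ of the bases, and keep the others in reserve. We group most of the $sp$ chosen forms into blocks. For $j=1,\dots,s$ in turn, as long as some $j$-dimensional subspace contains at least $\delta^{s-j+1}p$ of the remaining forms, remove these forms as a block $A_i$ and call the subspace $U_i$.

There are at most $s\delta^{-s}$ blocks, and fewer than $\delta p$ forms are left over. Each hyperplane of $U_i$ contains at most $\delta|A_i|$ members of $A_i$, because the previous stage was completed. So Lemma~\ref{lem:span} applies to $A_i$ for all $m\le(1-\delta)|A_i|$.

In each $U_i$ choose $n_i=\lfloor(1-\delta)|A_i|/(\gamma p)\rfloor$ non-zero auxiliary forms in general position. Their total number is at most $s/\gamma$. A proper subspace of $U_i$ contains fewer than $s$ of those chosen for $U_i$. For a non-zero subspace $U$, the blocks with $U_i\subseteq U$ have at most $p\dim U$ members in total. So the number of auxiliary forms in $U$ is at most
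\[
(1-\delta)\frac{\dim U}{\gamma}+s^2\delta^{-s}<\frac{\dim U}\gamma .
\]
By Lemma~\ref{lem:uniform}, for large $p$ the $\lfloor\gamma p\rfloor$-th power of their product lies outside $\mm^{[p]}$. This power belongs to $\prod_i\Sym^{m_i}U_i$, where $m_i=n_i\lfloor\gamma p\rfloor\le(1-\delta)|A_i|$. By Lemma~\ref{lem:span}, some product of $\sum_im_i$ distinct members of our family lies outside $\mm^{[p]}$. Moreover
\[
\sum_im_i\ \ge\ \frac{\lfloor\gamma p\rfloor}{\gamma}\big((1-\delta)(s-\delta)-\delta\big)\ \ge\ (s-\theta)p
\]
if $\delta$ is small and $p$ is large.

A product outside $\mm^{[p]}$ of degree less than $(p-1)s$ is not in the socle. So any basis contains a form by which it can be multiplied while staying outside $\mm^{[p]}$. We reach degree $(p-1)s$ after at most $\theta p$ such steps, using a new reserve basis each time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

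We may assume that $\eps<1$ and that $M$ has no loops. Let $b=b(M)$ be large. By the prime number theorem there is a prime $p$ with
\[
(1-\eps)b+1\le p\le \frac b{1+\eps/2}.
\]

Consider one component, of rank $s'\le s$, and restrict it to the union $E$ of $b$ disjoint bases. This matroid is representable over $\overline{\Q}$, hence by vectors $v_e$ over $\overline{\Q}_p$. We reduce this representation modulo $p$ without losing the $b$ disjoint bases.

For a basis $B$ let $\omega(B)\in\Q$ be the valuation of $\det(v_e)_{e\in B}$. Minimize $\sum_B\mu_B\,\omega(B)$ over all $\mu\ge0$ with $\sum_B\mu_B\one_B=\frac1b\one$. By linear programming duality there is a vector $w\in\Q^E$ with $\sum_{e\in B}w_e\le\omega(B)$ for all bases $B$, and with equality on the support of an optimal $\mu$. Divide each $v_e$ by a scalar of valuation $w_e$, and take a basis in the support of $\mu$ as coordinate basis. Then all maximal minors, and hence all coordinates, are integral. The minors of the bases in the support of $\mu$ are units.

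Reducing to $\overline{\F}_p$ therefore gives a weak image that is uniformly dense, with $bs'$ elements. So it is a disjoint union of $b$ bases. By Proposition~\ref{prop:product}, some $(p-1)s'$ of the reduced vectors, viewed as linear forms, have a product outside $\mm^{[p]}$. How large $p$ must be depends only on $s$ and $\eps$.

Do this for every component, with disjoint sets of variables. The product of all selected forms lies outside $\mm^{[p]}$, and linearly independent subsets of them are independent in $M$. Proposition~\ref{prop:criterion} gives $\TT(M,d)\ge p-1\ge(1-\eps)b$.\qed

\begin{remark}
We have not tried to optimize the constant in Theorem~\ref{thm:main}, and its best value remains open. Two natural classes are covered by neither theorem. One consists of the $\C$-representable matroids whose components have unbounded rank, such as general graphic matroids. The other consists of the direct sums of parallel extensions of a matroid that is representable only in positive characteristic, such as the Fano plane.
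\end{remark}

\end{document}
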